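\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\p}{\mathbf p}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{(\partial_t+v\cdot\nabla_x)}

\begin{document}
\title[Entropic BGK models for gas mixtures]{Entropic BGK models for gas mixtures that match the Boltzmann equation to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

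\begin{abstract}
We ask whether a BGK model for a gas mixture can satisfy the $H$-theorem and have the correct hydrodynamics at the same time. If the model is built on velocity moments of degree at most three, we prove that the $H$-theorem rules out thermal diffusion. One moment of degree four removes the obstruction: every positive definite set of transport coefficients is realized by a positive, conservative model that dissipates the Boltzmann entropy. We then construct, for each $k$, such a model of finite degree whose solutions follow the Hilbert expansion of the multi-species Boltzmann system up to $O(\ep^k)$, where $\ep$ is the Knudsen number. This model is globally well posed for large data.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns relaxation models for a mixture of $N\geq1$ monatomic gases:
\begin{equation}\label{model}
\partial_tF_i+v\cdot\nabla_xF_i=\frac1\ep Q_i(F),\qquad Q_i(F)=\nu_i(G_i-F_i),\qquad F|_{t=0}=F^0.
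\end{equation}
Here $F_i(t,x,v)$, $(x,v)\in\T^3\times\R^3$, is the distribution of the species with molecular mass $m_i$. Let $\p[F]$ be the vector of the moments $\int v^\beta F_i\,dv$, $|\beta|\le D$, $1\le i\le N$. We say that the model has \emph{degree $D$} if
\[
\nu_i=\nu_i(\p[F])\in(0,\infty),\qquad G_i=\cG_i(\p[F])\in L^1((1+|v|^2)dv)
\]
are continuous functions of $\p[F]$, defined at least on the open set of moment vectors of positive distributions. The model of Klingenberg, Pirner and Puppo \cite{KPP}, whose classical solutions near equilibrium were constructed by Bae, Klingenberg, Pirner and Yun \cite{BKPY}, has degree two.

The operator $Q$ is meant to replace the Boltzmann operator $Q^B(F)=Q^B(F,F)$, where
\[
Q^B_i(F,G)=\sum_j\int_{\R^3\times\mathbb S^2}b_{ij}|v-v_*|^\gamma\big(F_i(v')G_j(v_*')-F_i(v)G_j(v_*)\big)\,dv_*d\omega,
\]
\[
v'=\frac{m_iv+m_jv_*+m_j|v-v_*|\omega}{m_i+m_j},\qquad v'_*=\frac{m_iv+m_jv_*-m_i|v-v_*|\omega}{m_i+m_j}.
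\]
We assume that $0\le\gamma\le1$ and that $b_{ij}=b_{ji}$ is a positive bounded function of the deflection angle. Hard spheres are included.

The equilibria of $Q^B$ are the Maxwellians $M=M_U$, $U=(n_1,\dots,n_N,u,T)$:
\[
M_i=n_iT^{-3/2}\mu_i(\xi),\qquad \mu_i(\xi)=\Big(\frac{m_i}{2\pi}\Big)^{3/2}e^{-m_i|\xi|^2/2},\qquad \xi=\frac{v-u}{\sqrt T}.
\]
The space $\cN$ of collision invariants is spanned by the coordinate vectors $\e_j\in\R^N$, the three components of $(m_i\xi)_i$, and $(m_i|\xi|^2)_i$. Let $U[F]$ be the state that has the same number densities, total momentum and total energy as $F$. We call a model \emph{consistent} if, for all positive $F$ with finite moments up to degree $D$:
\begin{itemize}
\item[(C1)] $G_i>0$ for all $i$;
\item[(C2)] $\int Q(F)\cdot\phi\,dv=0$ for all $\phi\in\cN$;
\item[(C3)] $\int Q(F)\cdot\log F\,dv\le0$, with equality exactly when $F$ is a Maxwellian;
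\item[(C4)] $Q$ commutes with translations and orthogonal transformations of $v$.
\end{itemize}

The following notation is used throughout.
\begin{itemize}
\item $\theta=(n_1,\dots,n_N,T)\in(0,\infty)^{N+1}$, $\rho=\sum_im_in_i$, and $\la v\ra=(1+|v|^2)^{1/2}$. Products and scalar functions of vectors are taken componentwise.
\item $\la g,h\ra=\sum_i\int M_ig_ih_i\,dv$, with norm $\|\cdot\|$. The orthogonal projection onto $\cN$ is $P$.
\item $\|F\|_q=\max_i\operatorname{ess\,sup}_{x,v}\la v\ra^q|F_i|$.
\item $\D$ is the space of smooth $h(\xi)$ with $|\partial^\alpha h|\le C_{\alpha,\eta}e^{\eta|\xi|^2}$ for all $\alpha$ and all $\eta>0$.
\item $Lh=-M^{-1}\frac{d}{ds}Q(M(1+sh))|_{s=0}$, and $L^B$ is defined in the same way from $Q^B$.
\end{itemize}

The first Chapman--Enskog correction to $M$ is
\[
-\ep ML^{-1}\Big(A:\nabla u+\sqrt T\,B\cdot\nabla\log T+\sqrt T\sum_jC^j\cdot\nabla\log(n_jT)\Big),
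\]
where
\[
A_i=m_i\Big(\xi\otimes\xi-\frac{|\xi|^2}3I\Big),\qquad B_i=\frac{m_i|\xi|^2-5}{2}\,\xi,\qquad C^j_i=\Big(\delta_{ij}-\frac{m_in_j}\rho\Big)\xi .
\]
The entries of $A,B,C^j$ span a space $\cF\subset\cN^\perp$ of dimension $3N+5$. When $L$ is invertible on $\cN^\perp$, the \emph{transport matrix} $\Lambda:\cF\to\cF$ is defined by $\la\phi,\Lambda\psi\ra=\la\phi,L^{-1}\psi\ra$. It determines the Navier--Stokes system of the model. The blocks $\la A,\Lambda A\ra$, $\la B,\Lambda B\ra$ and $\la C^i,\Lambda C^j\ra$ describe viscosity, heat conduction and diffusion. The block $\la C^j,\Lambda B\ra$ is thermal diffusion (the Soret effect), and $\la B,\Lambda C^j\ra$ is the Dufour effect. The Onsager relations say that $\Lambda$ is symmetric.

Our first result finds the degree at which consistency and correct transport become compatible.

\begin{theorem}\label{thm1}
\leavevmode
\begin{enumerate}
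\item A model of degree at most three that satisfies \textup{(C2)} and the inequality in \textup{(C3)} has no thermal diffusion: $\la C^j,\Lambda B\ra=0$ whenever $\Lambda$ is defined.
\item Let $\Lambda$ be a symmetric positive definite operator on $\cF$ that commutes with $O(3)$ and depends smoothly on $\theta\in(0,\infty)^{N+1}$. Let $\nu(\theta)>0$ be smooth. Then there is a consistent model of degree four, with $\nu_i=\nu$ and self-adjoint $L$, whose transport matrix is $\Lambda$ at every state.
\item (Indifferentiability.) If the species are mechanically identical, then $\nu$ and the model in \textup{(2)} can be chosen so that $\sum_iF_i$ solves the one-species model.
\end{enumerate}
\end{theorem}

The second result goes beyond the Navier--Stokes level. By a \emph{Hilbert expansion} we mean a formal solution $\sum_{l\ge0}\ep^lM_{\bar U}f^{(l)}$ of $\tr F=Q^B(F)/\ep$, where $f^{(0)}=1$ and both $\bar U$ and $f^{(l)}\in\D$ are smooth in $(t,x)\in[0,t_*]\times\T^3$. Hilbert's procedure attaches such expansions to smooth solutions $\bar U$ of the multi-component Euler system. No smallness of $\bar U$ is assumed.

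\begin{theorem}\label{thm2}
Let $k\ge1$, let $\Omega\Subset(0,\infty)^{N+1}$ be open, and let $\nu(\theta)>0$ be smooth and bounded. There is a consistent model of finite degree $D$, with $\nu_i=\nu$ and independent of $\ep$, that has the following properties for every $q>D+3$.
\begin{enumerate}
\item For $\theta\in\Omega$, its transport matrix is that of $Q^B$. Moreover, $(Q-Q^B)(M(1+sh))$ vanishes to infinite order at $s=0$ for each polynomial $h\in\cN^\perp$ of degree at most $k+1$.
\item Suppose that $F^0\ge0$, $\|F^0\|_q<\infty$, and $\int F_i^0(x-tv,v)dv\ge c(t)$ for a positive continuous function $c$. Then \eqref{model} has a unique global non-negative mild solution with $\|F(t)\|_q$ locally bounded in time. It conserves the masses, the total momentum and the total energy, and $\iint F\cdot\log F\,dvdx$ is non-increasing.
\item Take any Hilbert expansion of the Boltzmann system with $\bar\theta(t,x)\in\Omega$, and put $\widetilde F=\sum_{l=0}^{k+3}\ep^lM_{\bar U}f^{(l)}$. If $F^0\geq0$ and $\|F^0-\widetilde F(0)\|_q\le C_0\ep^{k+3}$, then for small $\ep$ the solution of \eqref{model} satisfies
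\[
\sup_{0\le t\le t_*}\|F(t)-\widetilde F(t)\|_q\le C\ep^k .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(i) By (1), the linearized rates at which the species exchange momentum and energy are exact. By (3), for large $k$ the model reproduces the nonlinear Burnett and higher order corrections, at the level of the distribution function. One admissible datum in (3) is the positive part of $\widetilde F(0)$. Part (2) also holds for the model of Theorem \ref{thm1}(2) if $\nu$ is bounded.

(ii) Our models have one relaxation term per species. Far from local equilibrium they reduce to $\nu(M_{U[F]}-F)$, and we claim no accuracy there. We do not estimate $D$. Theorem \ref{thm1}(1) does not cover velocity-dependent collision frequencies.
\end{remark}

Both the obstruction and its removal come from the tails of $F$. The entropy controls a tail only through its energy, and a tail of arbitrarily small energy can carry a given heat flux. A target $G$ that responds to the heat flux therefore responds to something the entropy does not see, and (C3) fails. However, the Cauchy--Schwarz inequality gives
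\[
(\text{heat flux of the tail})^2\le(\text{energy of the tail})\times(\text{fourth moment of the tail}).
\]
So the response is harmless if it is switched off whenever the fourth moment is not close to its equilibrium value. In Section 3 we turn this into a general way of making a polynomial relaxation law consistent without changing its Taylor series at equilibrium. For Theorem \ref{thm2}, we show that up to a given order all Hilbert expansions lie in one finite-dimensional family of distributions. We recover the members of this family from finitely many moments and apply the Boltzmann operator to them.

\subsection{Literature review}
Mixture BGK models go back to Gross and Krook \cite{GK}. Models with positivity and the $H$-theorem were given in \cite{AAP,KPP,HHM,BBGSP}. The model of Brull, Pavan and Schneider \cite{BPS} recovers the Fick matrix and the viscosity, and an ellipsoidal model is given in \cite{Brull}. All of these have degree two. Matching diffusion, viscosity, heat conduction and thermal diffusion is stated as a goal in \cite[Sec.~5]{KPP}.

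Benilov \cite{Ben} computed that the model of \cite{KPP} has no thermal diffusion. He listed the properties that a satisfactory model should have, and noted that no model was known to have them all. Theorem \ref{thm1} provides these properties for monatomic gases. The exception is an adjustable bulk viscosity, which vanishes in this setting.

A second line of work uses higher moments. It contains the linear models of Gross and Jackson \cite{GJ} and McCormack \cite{McC}, and the nonlinear models in \cite{Sha,Kos,WC,PTMM}. The $H$-theorem is not available for these nonlinear models in general; see \cite{BY} for the Shakhov model near equilibrium. Our target is a modification of theirs. Levermore \cite{Lev} proposed entropic operators based on entropy minimization under higher moment constraints, but Junk \cite{Junk} showed that the minimizers need not exist. The escaping mass in Section 2 is the mechanism he found. In \cite{BPS2} the minimized functional is replaced by a $\varphi$-divergence. Velocity-dependent frequencies are studied in \cite{HHKPW}. We know of no earlier consistent model that matches all transport coefficients of a general mixture, or the Boltzmann hydrodynamics to arbitrary order.

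Our existence proof follows Perthame and Pulvirenti \cite{PP}, whose method was extended to mixtures in \cite{KP}. The Hilbert expansion was shown to describe true Boltzmann solutions in \cite{Caf,GJJ} for one species, and in \cite{WWX} for binary mixtures. Section 6 adapts the $L^2$--$L^\infty$ method of \cite{GJJ}.

Section 2 proves the obstruction. Section 3 gives the general construction, its $H$-theorem, and the rest of Theorem \ref{thm1}. The model of Theorem \ref{thm2} is built in Section 4. Global existence is proved in Section 5 and the error estimate in Section 6.

\section{Relaxation operators of degree three}
In this section $D=3$, and $Q$ satisfies (C2) and the inequality in (C3).

\begin{lemma}\label{blind}
Let $M$ be a Maxwellian, and let $\mathbf q$ be a small moment vector whose entries of degree at most two vanish. Then $\cG(\p[M]+\mathbf q)=M$.
\end{lemma}
\begin{proof}
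Choose non-negative $\varphi_i\in C_c^\infty(\{1<|v|<2\})$ whose third moments are given by $\mathbf q$. To do so, take an odd function with these moments and add a large even one. Put $\varphi^R(v)=R^{-6}\varphi(v/R)$. Then $\p[\varphi^R]=\mathbf q+O(1/R)$ and $\int\la v\ra^2|\varphi^R|dv=O(1/R)$.

Fix $h\in C_c^\infty$ and a small $s\in\R$, and let $F=M(1+sh)+\varphi^R$. For large $R$, the supports of $h$ and $\varphi^R$ are disjoint. Since $\log M\in\cN$, we have
\[
0\geq\int Q(F)\cdot\log\frac FM\,dv=\int Q(F)\cdot\log(1+sh)\,dv+\int Q(F)\cdot\log\Big(1+\frac{\varphi^R}M\Big)dv.
\]
As $R\to\infty$, $\p[F]$ tends to $\p_s=\p[M]+s\p[Mh]+\mathbf q$, so $\cG(\p[F])$ converges in $L^1(\la v\ra^2dv)$. The last integral is therefore bounded in absolute value by
\[
C\int_{|v|>R}\la v\ra^2\big(|\cG(\p[F])|+|M|+|\varphi^R|\big)dv\longrightarrow0 .
\]
This gives
\[
\sum_i\nu_i(\p_s)\int\big(\cG_i(\p_s)-M_i(1+sh_i)\big)\log(1+sh_i)\,dv\le0.
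\]
Divide by $|s|$ and let $s\to0$ from both sides. We find $\sum_i\nu_i(\p_0)\int(\cG_i(\p_0)-M_i)h_i\,dv=0$. As $h$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
Fix one spatial component of $B$ and put $h_i=B_i/\nu_i(\p[M])$. Each $M_ih_i$ has vanishing moments up to degree two. Lemma \ref{blind} gives $\cG(\p[M(1+sh)])=M$ for small $s$, so $Lh=(\nu_ih_i)_i=B$. Since $h$ is orthogonal to $\cN$ and to $C^j$, we get $\la C^j,\Lambda B\ra=\la C^j,h\ra=0$.
\end{proof}

\begin{remark}
Positivity of $\cG$ was not used. Hence Lemma \ref{blind} also shows that the Shakhov model with Prandtl number different from one violates (C3) at some smooth positive $F$.
\end{remark}

\section{Dissipative property of the clipped relaxation operator}
\subsection{Construction of the operator}
Fix $d\ge3$. We assume that the following objects are given and depend smoothly on $\theta$ in some open set:
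\begin{itemize}
\item a space $Y$ of $\R^N$-valued polynomials in $\xi$ of degree at most $d$, with orthogonal projection $\pi$;
\item a linear map $K$ and a quadratic map $H$ from $Y$ to $\D\cap\cN^\perp$;
\item a number $\delta\in(0,1]$ such that
\begin{equation}\label{gap}
\la g,K\pi g\ra\le(1-\delta)\|g\|^2\qquad\text{for all }g\in L^2(M\,dv).
\end{equation}
\end{itemize}
Given $F$, we set $M=M_{U[F]}$, $h=F/M-1$, and
\[
y=\pi h,\qquad z=\big\la h,\la\xi\ra^{2d-2}\big\ra,\qquad\sigma=(\|y\|^2+z^2)^{1/2},\qquad\Phi=Ky+H(y).
\]
These quantities depend only on the moments of $F$ up to degree $D=2d-2$. They make sense whenever $U[F]$ does, even if $F$ changes sign or $h\notin L^2$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $S(s)=s\chi(16s/\delta)$ satisfies $|S|\le\delta/8$. To restore the conservation laws, let $\widetilde Pg$ be the unique element of $e^{-|\xi|^2}\cN$ with $g-\widetilde Pg\in\cN^\perp$. For $0<r\le1$, we define
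\begin{equation}\label{def}
Q(F)=\nu(G-F),\qquad G=M(1+\Psi),\qquad\Psi=\chi(\sigma/r)\,(I-\widetilde P)S(\Phi).
\end{equation}
In \eqref{flat}, \eqref{size} and Proposition \ref{Hthm}, the constants are independent of $r$ and locally uniform in $\theta$. Every smallness condition on $r$ can thus be met by a smooth function $r(\theta)>0$.

\begin{lemma}\label{basic}
Let $r$ be sufficiently small.
\begin{enumerate}
\item For $\sigma\le2r$, $l\geq1$ and $\eta>0$,
\begin{gather}
|(I-\widetilde P)S(\Phi)-\Phi|\le C_{l,\eta}\|y\|^le^{\eta|\xi|^2},\label{flat}\\
\|\Psi\|_{L^\infty}\le\delta/4,\qquad\|\Psi-\chi(\sigma/r)Ky\|\le C\|y\|^2.\label{size}
\end{gather}
For every $F$, we have $\frac34M\le G\le\frac54M$, and \textup{(C2)} holds.
\item $G=\cG(\p[F])$ with $\cG$ smooth. If the state $U$ determined by $\p$ is close to $\bar U$, then $|\partial_{\p}^\alpha\cG_i(\p)|\le C_\alpha M_{\bar U,i}^{3/4}$, locally uniformly in $\p$ and $\bar U$.
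\item $L=\nu(I-K\pi)(I-P)$, and $\la h,Lh\ra\ge\nu\delta\|(I-P)h\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $|S(s)-s|\le C_l|s|^l$, $|\Phi|\le C_\eta\|y\|e^{\eta|\xi|^2}$, $\widetilde P\Phi=0$, and $\|\widetilde Pg\|_{L^\infty}\le C\|g\|$. These imply \eqref{flat} and $\|\Psi\|_{L^\infty}\le\delta/8+Cr^2$, and \eqref{size} follows. Finally $\Psi\in\cN^\perp$, and $\Psi=0$ for $\sigma\ge2r$.

(2) Since $S$ has bounded derivatives and $\chi$ is constant near $0$, $\Psi$ is a smooth $\D$-valued function of $(\theta,y,z)$. Also $(U,y,z)$ is smooth in $\p$. So each derivative of $\cG$ is $M_U$ times a locally bounded family in $\D$.

(3) For $F=M(1+sh)$ we have $M_{U[F]}=M(1+sPh)+O(s^2)$, $y=s\pi(I-P)h+O(s^2)$ and $z=O(s)$. With \eqref{size} this gives the formula for $L$. The lower bound follows from \eqref{gap}, because $K$ maps into $\cN^\perp$.
\end{proof}

\subsection{The $H$-theorem}
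The next estimate holds at any distance from equilibrium.

\begin{proposition}\label{Hthm}
If $r$ is sufficiently small, then for every positive $F$ with finite moments up to degree $2d-2$,
\[
\int Q(F)\cdot\log F\,dv\le-\frac{\nu\delta}2\,\cI,\qquad\cI=\int(F-M)\cdot\log\frac FM\,dv .
\]
\end{proposition}
\begin{proof}
({\bf Step 1:}) We replace $h$ by
\[
g=\operatorname{sgn}(h)\sqrt{h\log(1+h)},\qquad\text{so that}\quad\|g\|^2=\cI.
\]
The function $g$ lies between $\log(1+h)$ and $h$. The inequality $(1+h)\log(1+h)\ge h$ reads $h-\log(1+h)\le g^2$. Hence
\begin{equation}\label{between}
0\le g-\log(1+h)\le g^2,\qquad0\le a:=h-g\le g^2.
\end{equation}
If $\cI=\infty$, then $(\Psi-h)\log(1+h)\le C-g^2/2$, and both sides of the claim equal $-\infty$. Otherwise (C2), \eqref{size} and \eqref{between} give
\[
\frac1\nu\int Q(F)\cdot\log F\,dv=\la\Psi,\log(1+h)\ra-\cI\le\la\Psi,g\ra-\Big(1-\frac\delta4\Big)\cI .
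\]
It remains to prove
\begin{equation}\label{goal}
\la\Psi,g\ra\le\Big(1-\frac{3\delta}4\Big)\cI .
\end{equation}
We may assume $\sigma\le2r$, since otherwise $\Psi=0$. If $\cI\ge r$, then $\la\Psi,g\ra\le Cr\sqrt\cI\le C\sqrt r\,\cI\le\cI/4$, and \eqref{goal} holds. From now on $\sigma\le2r$ and $\cI<r$.

({\bf Step 2:}) We claim that $h$ and $g$ have nearly the same moments:
\begin{equation}\label{key}
\|y-\pi g\|\le C\big\la a,\la\xi\ra^d\big\ra\le Cr^{1/4}\sqrt\cI .
\end{equation}
The first inequality holds because $y-\pi g=\pi a$ and $a\ge0$. For the second, let $c=\min_im_i/10$ and write $a=a'+a''$, where $a'$ is the restriction of $a$ to the set $\{h\le e^{c\la\xi\ra^2}\}$.

On this set $a\le\min\{g^2,|g|+e^{c\la\xi\ra^2}\}\le2|g|^{3/2}e^{c\la\xi\ra^2}$. H\"older's inequality with exponents $4/3$ and $4$ yields
\[
\big\la a',\la\xi\ra^d\big\ra\le C\cI^{3/4}\le Cr^{1/4}\sqrt\cI .
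\]
On the complement, $a\le h$ and $c\la\xi\ra^2\le\log(1+h)$, so $\la a'',\la\xi\ra^2\ra\le\cI/c$. The cutoff in $z$ now enters. Since $a\geq0$,
\[
\big\la a'',\la\xi\ra^{2d-2}\big\ra\le\big\la a,\la\xi\ra^{2d-2}\big\ra=z-\big\la g,\la\xi\ra^{2d-2}\big\ra\le2r+C\sqrt\cI\le C\sqrt r .
\]
The Cauchy--Schwarz inequality gives $\la a'',\la\xi\ra^d\ra\le Cr^{1/4}\sqrt\cI$, which proves \eqref{key}.

({\bf Step 3:}) By \eqref{key}, $\|y\|\le C\sqrt\cI$, and so $\|y\|^2\le Cr\sqrt\cI$. Then \eqref{size} and \eqref{key} give $\|\Psi-\chi(\sigma/r)K\pi g\|\le Cr^{1/4}\sqrt\cI$. Using \eqref{gap}, we conclude that
\[
\la\Psi,g\ra\le(1-\delta)\cI+Cr^{1/4}\cI .
\]
This implies \eqref{goal} for small $r$.
\end{proof}

If $F$ is a Maxwellian, then $\Psi=0$ and $Q(F)=0$. Thus \eqref{def} satisfies (C1)--(C3). It commutes with translations of $v$ by construction.

\subsection{Prescribed transport coefficients}
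\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Take $d=3$, $Y=\cF$, $H=0$ and $K=I-(\nu\Lambda)^{-1}$. Then \eqref{gap} holds for any smooth positive $\delta(\theta)\le\min\{1,(\nu\|\Lambda\|)^{-1}\}$. The model \eqref{def} has degree $2d-2=4$. Each of its ingredients commutes with $O(3)$, so it is consistent. By Lemma \ref{basic}(3), $L$ equals $0$ on $\cN$, $\Lambda^{-1}$ on $\cF$, and $\nu$ on $(\cN+\cF)^\perp$.
\end{proof}

This target depends on $4N+10$ scalar quantities: the state, the diffusion fluxes, the stress, the heat flux, and one fourth moment.

\begin{proof}[Proof of Theorem \ref{thm1}(3)]
Let $n=\sum_in_i$ and $c_i=n_i/n$. Mechanical identity means the following. The masses are equal. On the span of $A$ and $B$, $\Lambda$ acts as a one-species transport matrix at $(n,T)$. On the span of the $C^j$, it acts as multiplication by a self-diffusion time $\tau(n,T)>0$.

Take $\nu=1/\tau$, and let $Q^\circ=\nu(G^\circ-f)$ be the one-species model from (2). Put $f=\sum_iF_i$ and $G_i=c_iG^\circ[f]$. Then $\sum_iQ_i(F)=Q^\circ(f)$, and (C1), (C2), (C4) are immediate. Jensen's inequality gives
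\[
\sum_ic_i\log\frac{F_i}{c_if}\le0\le\sum_iF_i\log\frac{F_i}{c_if},
\]
with equality only if $F_i=c_if$. Hence $\int Q(F)\cdot\log F\,dv\le\int Q^\circ(f)\log f\,dv$, and (C3) follows. Finally, $L$ is the one-species operator on vectors with equal components. If $\sum_ic_ih_i=0$, then $Lh=\nu(I-P)h$. In particular $L$ is self-adjoint and $LC^j=C^j/\tau$, so the transport matrix is $\Lambda$.
\end{proof}

\section{Finite-dimensional reduction of the Boltzmann operator}
\subsection{The linearized Boltzmann operator}
Put $\Gamma(g,h)=M^{-1}Q^B(Mg,Mh)$. In the variable $\xi$,
\[
\Gamma_i(g,h)=T^{\gamma/2}\sum_jn_j\int b_{ij}|\xi-\xi_*|^\gamma\mu_j(\xi_*)\big(g_i(\xi')h_j(\xi'_*)-g_i(\xi)h_j(\xi_*)\big)d\xi_*d\omega .
\]
Then $L^Bh=-\Gamma(1,h)-\Gamma(h,1)$, $\Gamma(h,h)\in\cN^\perp$, and
\begin{equation}\label{quad}
Q^B(M(1+h))=M\big(-L^Bh+\Gamma(h,h)\big).
\end{equation}
We use the following known facts \cite{BGPS,Ber}. The operator $L^B$ is symmetric and non-negative, with kernel $\cN$. It splits as $L^B=\lambda-\mathcal K$, where $\lambda$ is multiplication by the collision frequency, $\lambda_i(\xi)\approx\la\xi\ra^\gamma$, and $\mathcal K$ is compact on $L^2(M\,dv)$.

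We call $h(\theta,\xi)$ an \emph{analytic family} if, near each $\theta_0\in(0,\infty)^{N+1}$, it extends holomorphically in $\theta$ to a complex neighborhood on which it is bounded in $\D$.

\begin{lemma}\label{inverse}
The class of analytic families is preserved by multiplication by polynomials, and by $\partial_\xi$, $\partial_\theta$, $P$, $\Gamma$ and $(L^B+P)^{-1}$.
\end{lemma}
\begin{proof}
The first four operations are clear, since $P$ is rational in $\theta$. In $\Gamma$, use $\xi-\xi_*$ as the integration variable. Then $\xi$-derivatives fall only on $g$, $h$ and $\mu_j$, and the bounds follow from $|\xi'|^2+|\xi_*'|^2\le C(|\xi|^2+|\xi_*|^2)$.

Let $\mathcal T=L^B+P$, and let $L^p$ refer to the finite measures $\la\xi\ra^\gamma\mu_i\,d\xi$. The operator $\la\xi\ra^{-\gamma}\mathcal K$ is bounded on $L^\infty$ and compact on $L^2$. This remains true for complex $\theta$, because $T^{-\gamma/2}\mathcal K$ is linear in $(n_j)$. By Krasnosel'skii's interpolation theorem \cite{Kra}, an operator with these two properties is compact on $L^p$ for $2\le p<\infty$.

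Hence $\la\xi\ra^{-\gamma}\mathcal T$ is Fredholm of index zero on all these spaces, for $\theta$ in a fixed complex neighborhood of $\theta_0$. It is injective on $L^2$ at $\theta_0$, so it is invertible on $L^2$ in a smaller neighborhood. Since $L^p\subset L^2$, it is invertible on every $L^p$ in that same neighborhood. Thus $\mathcal T^{-1}$ is a holomorphic family of continuous operators on $\mathcal L=\bigcap_{p<\infty}L^p$.

For regularity in $\xi$, consider the translations $\tau_a$, $|a|\le1$, which are equicontinuous on $\mathcal L$. The operator $\tau_aL^B\tau_{-a}$ is $L^B$ with $\mu_j(\xi_*)$ replaced by $\mu_j(\xi_*+a)$. Collisions preserve the measure $b_{ij}|\xi-\xi_*|^\gamma\mu_i(\xi)\mu_j(\xi_*)\,d\xi d\xi_*d\omega$. So H\"older's inequality shows that $\mathcal T_a=\tau_a\mathcal T\tau_{-a}$ depends smoothly on $a$ as an operator on $\mathcal L$. Its inverses $\tau_a\mathcal T^{-1}\tau_{-a}$ are equicontinuous, and therefore smooth in $a$ by the identity
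\[
\mathcal T_a^{-1}-\mathcal T_{a'}^{-1}=\mathcal T_a^{-1}(\mathcal T_{a'}-\mathcal T_a)\mathcal T_{a'}^{-1}.
\]
For $g\in\D$, it follows that $\tau_a\mathcal T^{-1}g=\mathcal T_a^{-1}\tau_ag$ is smooth in $a$. That is, all derivatives of $\mathcal T^{-1}g$ belong to $\mathcal L$. The Sobolev embedding on unit balls, with $p$ large, gives the bounds that define $\D$. All estimates are locally uniform in $\theta$.
\end{proof}

The dimension of the span of several analytic families may drop at some states. The next lemma removes this difficulty.

\begin{lemma}\label{bundle}
Let $h_1,\dots,h_m$ be analytic families. Near any $\theta_0$ there are smooth $\D$-valued functions $w_1(\theta),\dots,w_s(\theta)$ which are linearly independent and whose span contains $h_1(\theta),\dots,h_m(\theta)$.
\end{lemma}
\begin{proof}
For $\zeta=(i,\xi)$, let $\mathbf h_\zeta=(h_1(\cdot,\zeta),\dots,h_m(\cdot,\zeta))$, a holomorphic $\mathbb C^m$-valued germ at $\theta_0$. The ring of holomorphic germs is Noetherian. So the module $\mathcal M$ generated by all the $\mathbf h_\zeta$ is generated by finitely many of them, say $\mathbf h_{\zeta_1},\dots,\mathbf h_{\zeta_s}$. We take $s$ minimal.

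We use Cartan's division theorem with bounds \cite[Ch.~II, Sec.~D]{GR}. It provides arbitrarily small compact neighborhoods $\Delta$ of $\theta_0$ with the following property. Every $\mathbf f$ that is holomorphic near $\Delta$ and has its germ in $\mathcal M$ can be written in the interior of $\Delta$ as $\sum_lc_l\mathbf h_{\zeta_l}$, with $c_l$ holomorphic and $\sup|c_l|\le C_\Delta\sup_\Delta|\mathbf f|$.

Select the solution $c=c(\mathbf f)$ of least $L^2(\Delta)$ norm. The map $\mathbf f\mapsto c(\mathbf f)$ is linear, and it is bounded into the supremum norm on a smaller neighborhood. It therefore commutes with differentiation in $\xi$. Hence $w_l(\theta,\zeta)=c_l(\mathbf h_\zeta)(\theta)$ is holomorphic in $\theta$ and bounded in $\D$, and
\[
h_a(\theta,\zeta)=\sum_{l=1}^sh_a(\theta,\zeta_l)\,w_l(\theta,\zeta),\qquad1\le a\le m.
\]
Setting $\zeta=\zeta_{l'}$ gives $\sum_l(w_l(\cdot,\zeta_{l'})-\delta_{ll'})\mathbf h_{\zeta_l}=0$. By the minimality of $s$, no coefficient in this relation is a unit. Thus $w_l(\theta_0,\zeta_{l'})=\delta_{ll'}$. For real $\theta$ near $\theta_0$, the real parts of the $w_l$ have the required properties.
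\end{proof}

\subsection{Reduction of the Hilbert expansion}
Fix $j=k+3$. We define finite sets $\cB_l$ of analytic families by recursion. Let $\cB_0=\{1\}$. Let $\cB_{l+1}$ consist of $1$ and the images under $(L^B+P)^{-1}$ of
\begin{equation}\label{list}
\Gamma(w,w'),\qquad\xi^\beta\e_iw,\qquad\xi^\beta\e_i\partial_\xi w,\qquad\xi^\beta\e_i\partial_\theta w,
\end{equation}
where $w,w'\in\cB_l$, $|\beta|\le3$, $1\le i\le N$, and all first order partial derivatives are taken. Let $\widehat X_\theta\supset\cN$ be the span of $\cB_j$ and of the polynomials of degree at most $k+1$. Put
\[
X_\theta=\widehat X_\theta\cap\cN^\perp=(I-P)\widehat X_\theta .
\]
By induction on $l$, the span of $\cB_l$ is invariant under $O(3)$, and so is $X_\theta$. Also $(L^B)^{-1}\cF\subset X_\theta$.

\begin{lemma}\label{hilbert}
Let $\widetilde F$ be as in Theorem \ref{thm2}, and let $U^\ep=U[\widetilde F]$. There is $w^\ep(t,x)\in X_{\theta^\ep(t,x)}$ with $\|w^\ep\|\le C\ep$ such that, for every $q$,
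\[
\|\widetilde F-M_{U^\ep}(1+w^\ep)\|_q\le C_q\ep^{j+1}.
\]
\end{lemma}
\begin{proof}
All operators are taken at the state $U^\ep$, which is smooth in $(\ep,t,x)$. Write $\widetilde F=M(1+h)$ with $M=M_{U^\ep}$ and $h=h(\ep,t,x,\xi)$. Then $Ph=0$ and $h|_{\ep=0}=0$. The Taylor coefficients of $h$ at $\ep=0$ are smooth $\D$-valued functions of $(t,x)$, since those of $M_{\bar U}/M_{U^\ep}$ are polynomials in $\xi$. Congruences below refer to these Taylor series. By \eqref{quad},
\begin{equation}\label{formal}
(L^B+P)h\equiv\Gamma(h,h)-\ep M^{-1}\tr\big(M(1+h)\big)\pmod{\ep^{j+1}}.
\end{equation}

We show by induction on $l\le j$ that $h\equiv g_l\pmod{\ep^{l+1}}$, where
\[
g_l=\sum_{w\in\cB_l}c_w(\ep,t,x)\,w(\theta^\ep,\xi)
\]
with smooth scalar coefficients. Take $g_0=0$, and suppose that $g_l$ has been found for some $l<j$. Both $h$ and $g_l$ vanish at $\ep=0$. So replacing $h$ by $g_l$ does not change the right side of \eqref{formal} modulo $\ep^{l+2}$. By the chain rule and $v=u^\ep+\sqrt{T^\ep}\xi$, the resulting expression is a combination of the functions \eqref{list} with smooth scalar coefficients. It therefore equals $(L^B+P)g_{l+1}$ for some $g_{l+1}$ of the required form. Since $L^B+P$ is injective at $\ep=0$, we obtain $h\equiv g_{l+1}\pmod{\ep^{l+2}}$.

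Put $w^\ep=(I-P)g_j$. Then $\widetilde F$ and $M_{U^\ep}(1+w^\ep)$ are smooth in $\ep$ for every norm $\|\cdot\|_q$, and their Taylor coefficients agree up to order $j$.
\end{proof}

\subsection{Construction of the model}
\begin{proposition}\label{match}
There is a consistent model of finite degree with $\nu_i=\nu$ and $\frac34M\le G\le\frac54M$ that has the following properties. It satisfies Lemma \ref{basic}(2), and $\la h,Lh\ra\ge c\nu\|(I-P)h\|^2$ for some $c>0$. For all $l$ and $q$,
\begin{equation}\label{agree}
\|(Q-Q^B)(M_U(1+w))\|_q\le C_{l,q}\|w\|^l,
\end{equation}
uniformly for $\theta\in\Omega$, bounded $u$, and small $w\in X_\theta$.
\end{proposition}
\begin{proof}
({\bf Step 1:}) Fix $\theta_0\in\overline\Omega$. We apply Lemma \ref{bundle} to the generators of $\widehat X_\theta$ and intersect the resulting space, which contains $\cN$, with $\cN^\perp$. This gives a smooth family of finite-dimensional spaces $W$ with $X_\theta\subset W\subset\D\cap\cN^\perp$ for $\theta$ near $\theta_0$.

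Let $\pi_W$ be the orthogonal projection onto $W$, and let $Z=\nu^{-1}L^B|_W$. The operator $\pi_WZ$ is positive definite on $W$. Following the BFGS update of numerical optimization, we define
\[
K_0=\pi_W-Z(\pi_WZ)^{-1}Z^*.
\]
This operator is symmetric and has finite rank. It maps into $\D\cap\cN^\perp$, and
\begin{equation}\label{K0}
K_0w=w-\nu^{-1}L^Bw\qquad(w\in W).
\end{equation}
Moreover,
\[
\la g,(I-K_0)g\ra=\|(I-\pi_W)g\|^2+\la Z^*g,(\pi_WZ)^{-1}Z^*g\ra .
\]
The right side vanishes only if $g\in W$ and $\pi_WZg=0$, that is, only if $g=0$. As $K_0$ has finite rank, $I-K_0\ge3\delta$ at $\theta_0$ for some $\delta\in(0,1/3]$.

({\bf Step 2:}) Let $Y$ be the space of all polynomials of degree at most $d$. Polynomials are dense in $L^2(M\,dv)$, so $\|(I-\pi)\pi_W\|$ and $\|K_0(I-\pi)\|$ tend to zero as $d\to\infty$. For large $d$, we can thus define
\[
Jy=y+(I-\pi)(\pi_W\pi|_W)^{-1}\pi_Wy,\qquad K=K_0J,\qquad H(y)=\nu^{-1}\Gamma(Jy,Jy)
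\]
for $y\in Y$. Then $J\pi w=w$ for $w\in W$, and $\|K\pi-K_0\|\to0$. Fix $d\geq3$ with $\|K\pi-K_0\|\le\delta$ at $\theta_0$. By continuity, \eqref{gap} holds near $\theta_0$, and \eqref{def} defines a model there.

If $F=M_U(1+w)$ with $w\in W$, then $U[F]=U$ and $Jy=w$. By \eqref{quad} and \eqref{K0},
\[
\nu M(\Phi-w)=M\big(-L^Bw+\Gamma(w,w)\big)=Q^B(F).
\]
Hence $Q(F)-Q^B(F)=\nu M(\Psi-\Phi)$. For small $w$ we have $\sigma\le r$, and \eqref{flat} gives \eqref{agree} near $\theta_0$.

({\bf Step 3:}) Cover $\overline\Omega$ by finitely many such neighborhoods, with corrections $\Psi_a$. Choose smooth functions $\varphi_a(\theta)\ge0$, compactly supported in them, with $\sum_a\varphi_a\le1$ everywhere and $\sum_a\varphi_a=1$ on $\Omega$. Put $\Psi=\sum_a\varphi_a\Psi_a$. The resulting model is defined at all states. It is a convex combination of the local models and of $\nu(M_{U[F]}-F)$, so it inherits (C1)--(C3) and the stated bounds.

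Finally, average this model over the action of $O(3)$ on $v$. This gives (C4) and does not change the degree. It preserves \eqref{agree}, because $X_\theta$ is invariant and $Q^B$ commutes with the action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
By \eqref{agree}, $L=L^B$ on $X_\theta$. This space contains $(L^B)^{-1}\cF$, so $L^{-1}=(L^B)^{-1}$ on $\cF$. It also contains the polynomials in $\cN^\perp$ of degree at most $k+1$.
\end{proof}

\section{Global existence}
We now prove Theorem \ref{thm2}(2). Let $f\geq0$ be a single distribution with density $\rho$, velocity $u$ and temperature $\vartheta$. For $q>5$, Perthame and Pulvirenti \cite{PP} showed that
\[
\rho\,\vartheta^{-3/2}\big(1+|u|+\sqrt\vartheta\big)^q\le C_q\sup_v\la v\ra^qf .
\]
We apply this to $f=\sum_im_iF_i$, whose temperature $\vartheta=T\sum_in_i/\rho$ is comparable to $T$. Since $G\le\frac54M$, we obtain
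\begin{equation}\label{PP}
\rho T^{-3/2}\le C\|F\|_q,\qquad\|G[F]\|_q\le C_1\|F\|_q .
\end{equation}

Let $\nu_\infty=\sup\nu$ and $t_0>0$. Let $\mathcal X$ be the set of measurable $F$ on $[0,t_0]\times\T^3\times\R^3$ with
\[
\|F(t)\|_q\le e^{C_1\nu_\infty t/\ep}\|F^0\|_q,\qquad F(t,x,v)\ge e^{-\nu_\infty t/\ep}F^0(x-tv,v).
\]
For $F\in\mathcal X$, let $F^*$ solve the linear problem
\[
\ep\tr F^*=\nu[F]\,(G[F]-F^*),\qquad F^*(0)=F^0 .
\]
Integration along characteristics and \eqref{PP} show that $F^*\in\mathcal X$.

On $\mathcal X$ the moments are bounded, because $q>D+3$. Each $n_i$ is bounded below by the assumption on $F^0$, and then $T$ is bounded below by \eqref{PP}. So $\p[F]$ stays in a compact subset of the domain of $\cG$. By Lemma \ref{basic}(2), $\nu[F]$ and $G[F]$ are Lipschitz on $\mathcal X$ for the norm $\|\cdot\|_q$. Hence $F\mapsto F^*$ is a contraction for the norm $\sup_te^{-\beta t}\|F(t)\|_q$ when $\beta$ is large. By \eqref{PP} and Gr\"onwall's lemma, every solution in the class of the theorem belongs to $\mathcal X$. Since $t_0$ is arbitrary, this proves global existence and uniqueness.

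The conservation laws follow from (C2). Since $G\ge\frac34M$, we have $F_i\ge cte^{-C|v|^2}$ for $t\le t_0$. Thus $Q_i(F)\log F_i$ is integrable, and (C3) shows that the entropy is non-increasing. \qed

\section{Error estimate}
In this section we prove Theorem \ref{thm2}(3). Recall that $j=k+3$. Write $\bar M=M_{\bar U}$ and $\bar\p=\p[\bar M]$. For small $\ep$, the datum $F^0$ is bounded below by a positive constant on $\{|v|\le1\}$, so Section 5 provides a global solution $F$.

({\bf Step 1:}) We first check that $\widetilde F$ nearly solves the model. The maps $Q$ and $Q^B$ are Lipschitz near $\bar M$ from $\|\cdot\|_{q+5}$ to $\|\cdot\|_q$. Lemma \ref{hilbert} and \eqref{agree} therefore give $\|(Q-Q^B)(\widetilde F)\|_q\le C\ep^{j+1}$. By the definition of a Hilbert expansion,
\begin{equation}\label{res}
\varrho:=\tr\widetilde F-\ep^{-1}Q(\widetilde F)\qquad\text{satisfies}\qquad\|\varrho\|_q\le C\ep^j .
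\end{equation}

Put $R=F-\widetilde F$. The function $t\mapsto\|R(t)\|_q$ is continuous, as one sees along characteristics. We work on the maximal interval $[0,t_1]\subset[0,t_*]$ on which $\|R\|_q\le\ep$. There $\nu=\nu[F]$ lies between two positive constants, and
\[
\tr R+\frac\nu\ep R=\frac1\ep\mathcal S-\varrho,\qquad\mathcal S=\nu\big(G[F]-G[\widetilde F]\big)+\big(\nu-\nu[\widetilde F]\big)\big(G[\widetilde F]-\widetilde F\big).
\]
Both $\p[F]$ and $\p[\widetilde F]$ equal $\bar\p+O(\ep)$, and $|\widetilde F-\bar M|\le C\ep\bar M^{3/4}$. Lemma \ref{basic}(2) then gives
\begin{equation}\label{source}
\mathcal S=\nu\,\cG'(\bar\p)\,\p[R]+O\big(\ep|\p[R]|\bar M^{3/4}\big).
\end{equation}

We split $R=R^0+R^1$, where $R^0$ carries the initial datum and the source $-\varrho$, and $R^1$ carries the source $\mathcal S/\ep$. By \eqref{res} and \eqref{source},
\begin{equation}\label{duh}
\|R^0\|_q\le C\ep^j,\qquad|R^1(t,x,v)|\le\frac C\ep e^{-c|v|^2}\int_0^te^{-c\tau/\ep}|\p[R]|(t-\tau,x-\tau v)\,d\tau .
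\end{equation}

({\bf Step 2:}) For the $L^2$ estimate, $\|\cdot\|$, $P$ and $L$ are taken at $\bar U(t,x)$. Let
\[
h=\mathbf 1_{\{|v|\le\ep^{-1/4}\}}R^1/\bar M,\qquad E(t)=\int_{\T^3}\|h\|^2dx .
\]
By \eqref{duh}, $|R^1|\le Ce^{-c|v|^2}$, so $\p[R]=\p[\bar Mh]+O(\ep^j)$. We also have
\[
\cG'(\bar\p)\p[\bar Mh]-\bar Mh=-\nu(\bar\theta)^{-1}\bar MLh,\qquad|\tr\log\bar M|\le C\la v\ra^3 .
\]
Multiply the equation for $R^1$ by $h$ and integrate. From \eqref{source} and the coercivity of $L$, we obtain
\[
E'+\frac c\ep\int\|(I-P)h\|^2dx\le C\int\big\la h,\la v\ra^3h\big\ra dx+CE+C\ep^{j-1}\sqrt E .
\]
Because $h$ is supported in $\{|v|\le\ep^{-1/4}\}$,
\[
\big\la h,\la v\ra^3h\big\ra\le C\|Ph\|^2+C\ep^{-3/4}\|(I-P)h\|^2 .
\]
The last term is absorbed for small $\ep$. Since $E(0)=0$, Gr\"onwall's lemma gives $E\le C\ep^{2j-2}$. Hence
\begin{equation}\label{L2}
\sup_{t\le t_1}\|\p[R](t)\|_{L^2(\T^3)}\le C\ep^{j-1}.
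\end{equation}

({\bf Step 3:}) Let $\mathfrak p$ be the essential supremum of $|\p[R]|$ on $[0,t_1]\times\T^3$. For $\phi\in L^2(\T^3)$, the Cauchy--Schwarz inequality and the change of variables $v\mapsto x-\tau v$ give
\[
\int\la v\ra^De^{-c|v|^2}|\phi(x-\tau v)|\,dv\le C(1+\tau^{-3/2})\|\phi\|_{L^2(\T^3)} .
\]
We take moments in \eqref{duh} and split the time integral at $\tau=\kappa\ep$, with $0<\kappa<1$. Using \eqref{L2} for $\tau\geq\kappa\ep$, we find
\[
\mathfrak p\le C\ep^j+C\kappa\mathfrak p+C(\kappa\ep)^{-3/2}\ep^{j-1}.
\]
For a small fixed $\kappa$, this gives $\mathfrak p\le C\ep^{j-5/2}$. By \eqref{duh},
\[
\|R(t)\|_q\le C\ep^{j-5/2}=C\ep^{k+1/2}\qquad(t\le t_1).
\]
For small $\ep$ the right side is less than $\ep/2$. Therefore $t_1=t_*$, and Theorem \ref{thm2} is proved. \qed

\end{document}
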